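\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Span}[1]{\langle#1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Harmonic structures on filiform and two-step nilmanifolds}
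\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic $8$-dimensional filiform Lie algebra carries a closed $4$-form with stabiliser $\Sp(2)\Sp(1)$. Invariant forms of this kind exist on nilmanifolds of infinitely many real homotopy types, and of every step from $2$ to $7$. We also classify the two-step nilpotent Lie algebras that admit such a form, and those of dimension $7$ that admit a harmonic $\SO(4)$-structure.
\end{abstract}

\maketitle

\section{Introduction}

An $\Sp(2)\Sp(1)$-structure on an $8$-manifold is given by a $4$-form that is pointwise equivalent to $\Omega=\frac12(\sigma_1^2+\sigma_2^2+\sigma_3^2)$, where the $\sigma_i$ are the K\"ahler forms of $\mathbb H^2$. The structure is called \emph{harmonic} if $\Omega$ is closed. By a theorem of Swann \cite{Sw}, the analogous condition in dimension $4n\geqslant12$ forces $\Omega$ to be parallel.

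In dimension $8$ it does not. Salamon \cite{Sa} found a non-parallel example on a nilmanifold $\mathbb T^2\times N^6$, and his method was taken further by Giovannini \cite{Gi}. Conti and Madsen \cite{CM} considered products $S^1\times N^7$. There $\Omega=\alpha\w e^8+\beta$, and the pair $(\alpha,\beta)$ is an $\SO(4)$-structure on $N$, called harmonic if both forms are closed. Their main theorem provides invariant harmonic structures for eleven nilpotent Lie algebras $\R\oplus\n_i$, and they leave the classification of harmonic $\SO(4)$-structures on nilmanifolds as an open problem. Non-parallel examples on $\mathrm G_2/\SO(4)$ were later found by Conti, Madsen and Salamon \cite{CMS}; for the Einstein case, see \cite{Fo}.

To our knowledge, the nilpotent examples in the literature involve finitely many Lie algebras, each of step at most three and each with an Abelian factor. We show that there is a whole open set of examples. Let us call a Lie algebra \emph{harmonic} if it has a closed $4$-form equivalent to $\Omega$. A nilpotent Lie algebra $\g$ of dimension $8$ is \emph{filiform} if it has the largest possible step, namely $7$. We then write its lower central series as $\g\supset\g_3\supset\dots\supset\g_8$, and put $\g_2=\{x:[x,\g_3]\subset\g_5\}$.

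\begin{theorem}\label{thm:fil}
Every $8$-dimensional real filiform Lie algebra satisfying
\begin{equation}\label{eq:gen}
[\g_2,\g_3]\not\subset\g_6,\qquad[\g_2,\g_5]\not\subset\g_8,\qquad[\g_3,\g_4]\not\subset\g_8
\end{equation}
is harmonic. These algebras form an open subset of the variety of nilpotent Lie brackets on $\R^8$, and they are dense among the filiform ones.
\end{theorem}

\begin{corollary}\label{cor}
There are uncountably many pairwise non-isomorphic indecomposable nilpotent Lie algebras that are harmonic. The compact nilmanifolds with an invariant, non-parallel harmonic $\Sp(2)\Sp(1)$-structure realise infinitely many real homotopy types, and every step from $2$ to $7$.
\end{corollary}

At the opposite end, in step two, we obtain a complete answer.

\begin{theorem}\label{thm:two}
An $8$-dimensional two-step nilpotent Lie algebra $\g$ is harmonic if and only if
\begin{enumerate}
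\item[(i)] $\g$ has no Abelian factor and $\dim[\g,\g]=3$, or
\item[(ii)] $\g=\R\oplus\n$, with $\n$ in Table~\ref{tab:seven}.
\end{enumerate}
This gives $16+8$ algebras. A $7$-dimensional two-step nilpotent Lie algebra admits a harmonic $\SO(4)$-structure if and only if it appears in Table~\ref{tab:seven}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
\toprule
$\n_2$&$(0,0,0,0,0,12,13)$&$\n_3$&$(0,0,0,0,12-34,13+24,14)$\\
$\n_8$&$(0,0,0,0,0,12,34)$&$\n_4$&$(0,0,0,0,12+34,23,24)$\\
$\n_9$&$(0,0,0,0,0,12,14+23)$&$\n_5$&$(0,0,0,0,12,13,34)$\\
$\n_{10}$&$(0,0,0,0,0,13+42,14+23)$&$\n_{12}$&$(0,0,0,0,12,13,23)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Each entry lists the differentials of a coframe. All but $\n_{12}$ occur in \cite{CM}, whose numbering we keep.}
\label{tab:seven}
\end{table}

Some hypothesis is needed in Theorem~\ref{thm:fil}, as Example~\ref{ex:no} shows. We do not decide every filiform algebra for which \eqref{eq:gen} fails, and both classification problems remain open beyond step two.

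Our method is to split the eight dimensions as $3+5$, using a normal form for $\Omega$ from \cite{CMS}. The equation $d\Omega=0$ then becomes linear in the cocycle of an Abelian extension. In the filiform case we solve it on the associated graded algebra and then deform, a strategy used for symplectic forms in \cite{Ml}.

\section{Reduction to five dimensions}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ when all three letters occur as indices of a triple, and we often omit the symbol $\w$. Take
\begin{gather*}
\sigma_1=e^{12}+e^{34}+e^{56}+e^{78},\quad\sigma_2=e^{13}+e^{42}+e^{57}+e^{86},\\
\sigma_3=e^{14}+e^{23}+e^{58}+e^{67},
\end{gather*}
and introduce the triples of $1$-forms
\begin{gather*}
z=\bigl(e^8,\tfrac12(\sqrt3e^2-e^6),-\tfrac12(\sqrt3e^1+e^5)\bigr),\quad t=(-2e^3,e^3+\sqrt3e^7,e^3-\sqrt3e^7),\\
y=\bigl(-e^4,\tfrac12(e^2+\sqrt3e^6),\tfrac12(e^1-\sqrt3e^5)\bigr).
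\end{gather*}
Then $\sum t_i=0$, and $T=t_jt_k$ is independent of $i$. The expression for $\Omega$ in \cite[Section~4]{CMS} reads
\begin{equation}\label{eq:model}
\begin{gathered}
\Omega=\sum z^jz^k\beta^i+\tfrac1{2\sqrt3}\sum z^i\gamma_i,\\
\beta^i=t_iy_i+y_jy_k,\qquad\gamma_i=Ty_i-2(t_j-t_k)y_jy_k.
\end{gathered}
\end{equation}
As explained there, $\Omega$ is preserved by a copy of $\SO(3)$ that acts irreducibly on $\Span{z^i}$ and on $\Span{t_i,y_i}$.

We need to recognise the triple $(\beta^i)$ in an arbitrary basis. Let $W$ be a $5$-dimensional space, and fix a volume form so that $\Lambda^5W^*=\R$ and $\Lambda^4W^*=W$. For triples of forms on $W$, write
\[
(u\times v)_i=u^j\w v^k-u^k\w v^j,\qquad(u,\eta)=\sum u^i\w\eta_i.
\]
If $b$ is a triple of $2$-forms, its six products lie in $\Lambda^4W^*$. The maximal minors of the resulting $5\times6$ matrix give a relation $\sum Q_{lm}(b)\,b^lb^m=0$, where $Q(b)$ is symmetric, and non-zero exactly when the products span $\Lambda^4W^*$. The homogeneous polynomial $P=\det Q$ is $\SL(3)\times\SL(W)$-invariant. We say that $b$ is \emph{definite} if $Q(b)$ is. This is an open condition, and it holds for $(\beta^i)$, whose only relation is $\sum(\beta^i)^2=0$. For definite $b$, define a triple of $3$-forms $b^\vee$ by
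\[
(G,b^\vee)=\frac d{d\lambda}\Big|_{\lambda=0}\log|P(b+\lambda G)|.
\]
Part (i) of the next lemma is classical (cf.\ \cite{SK} and \cite[Section~3.2]{BGW}).

\begin{lemma}\label{lem:def}
\textup{(i)} If $P(b)\ne0$, then the line $\R Q(b)$ determines $b$ up to $\mathrm{GL}(W)$ and a scalar factor.

\textup{(ii)} If $b$ is definite, then $\Omega_b=\sum z^jz^kb^i+\sum z^ib^\vee_i$ is equivalent to $\pm\Omega$.
\end{lemma}

\begin{proof}
Regard $b$ as a linear map $\nu\mapsto b(\nu)$ on $\R^3$. The wedge product identifies $W$ with $S^2\R^3/\R Q$, and then $\nu^2\hook b(\nu)=0$ for all $\nu$. We show that this linear condition determines $b$ up to scale. After complexifying, $W$ is the space of traceless symmetric matrices. If $\nu_1,\nu_2,\nu_3$ is an orthonormal basis, the plane of diagonal matrices contains each $\nu_i^2$, so $b$ vanishes on it. Such planes span the kernel of the commutator $\Lambda^2W\to\mathfrak{so}(3)$, since this kernel is irreducible. Hence $b(\nu)(X,Y)=\tr(M(\nu)[X,Y])$ for a linear map $M$ into $\mathfrak{so}(3)\cong\mathbb C^3$. As $M(\nu)$ commutes with $\nu^2$, it is proportional to $\nu$, so $M$ is a scalar.

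For (ii), we may change the $z^i$ linearly and so assume that $b$ is a multiple of $(\beta^i)$. Then $b^\vee$ is $\SO(3)$-invariant, and non-zero by Euler's identity. The invariants in $\R^3\otimes\Lambda^3W^*$ form a line, so $b^\vee$ is a multiple of $(\gamma_i)$. Rescaling $z$ now turns $\Omega_b$ into a non-zero multiple of \eqref{eq:model}.
\end{proof}

Let $\g$ be nilpotent of dimension $8$, with a $3$-dimensional Abelian ideal and quotient $\q$. Complete a basis of $\q^*$ by $1$-forms $z^1,z^2,z^3$. Then
\[
dz=\rho\w z+F,
\]
where $\rho$ is a traceless matrix of $1$-forms on $\q$ and $F$ is a triple of $2$-forms on $\q$. On triples of forms, put $D=d-\rho\w{}$ and $D'=d+\rho^{\mathsf T}\w{}$. Given $\q$, the Jacobi identity amounts to $d\rho=\rho\w\rho$ and $DF=0$. Replacing $z$ by $z+s$, with $s\in(\q^*)^3$, replaces $F$ by $F+Ds$. Since $\tr\rho=0$ and $\q$ is unimodular,
\begin{equation}\label{eq:parts}
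D'(s\times b)=Ds\times b-s\times Db,\qquad(s,D'\eta)=(Ds,\eta)
\end{equation}
for triples $s,b,\eta$ of degrees $1,2,3$.

\begin{proposition}\label{prop:red}
The algebra $\g$ is harmonic if there is a definite triple $b$ on $\q$ with
\begin{equation}\label{eq:red}
Db=0,\qquad F\times b+D'b^\vee=0,\qquad(F,b^\vee)=0.
\end{equation}
\end{proposition}

\begin{proof}
Using $\tr\rho=0$, we find
\[
d\Omega_b=\sum z^jz^k(Db)^i-\sum z^i(F\times b+D'b^\vee)_i+\sum F^ib^\vee_i.\qedhere
\]
\end{proof}

Our obstructions rest on the following facts.

\begin{lemma}\label{lem:obs}
Let $X\ne0$, and regard $\varphi=X\hook\Omega$ as a form on $V=\R^8/\Span X$.
\begin{enumerate}
\item[(i)] $\sigma\w\varphi\ne0$ for every non-zero $\sigma\in\Lambda^2V^*$.
\item[(ii)] $Y\hook\varphi$ has rank at least $4$ for every non-zero $Y\in V$.
\item[(iii)] There is no $3$-plane $U\subset V$ with $\varphi(U,U,\cdot)=0$.
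\end{enumerate}
\end{lemma}

\begin{proof}
As $\Sp(2)$ is transitive on $S^7$, the form $\varphi$ has stabiliser $\g_2^*$ by \cite[Lemma~2.1]{CM}. So (i) follows by complexification from the same property of the $\mathrm G_2$-form. If $Y\hook\varphi$ were a multiple of $x\w x'$, with $x,x'$ independent forms on $V/\Span Y$, then wedging with $\varphi$ would map the $9$-dimensional space $\Span{x,x'}\w(V/\Span Y)^*$ into the $6$-dimensional space $\Lambda^5(V/\Span Y)^*$. If $U$ were as in (iii), with annihilator $U^o$, it would map $\Lambda^2U^o$ into the $3$-dimensional space $\Lambda^4U^o\w V^*$. Both contradict (i).
\end{proof}

\section{Harmonic structures on filiform algebras}

By Vergne's theorem \cite{Ve} (see also \cite[Section~3]{Ml}), a filiform algebra of dimension $8$ has a basis with $[e_1,e_i]=e_{i+1}$ for $2\leqslant i\leqslant7$, with $e_8$ central, and such that for $2\leqslant i<j$
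\[
[e_i,e_j]\in c_{ij}e_{i+j}+\Span{e_l:l>i+j}\quad(i+j\leqslant8),\qquad[e_i,e_{9-i}]=(-1)^ic\,e_8,
\]
the other brackets being zero. Here $\g_l=\Span{e_l,\dots,e_8}$. As $\ad e_1$ is a derivation, the bracket is determined by $[e_2,e_3]\in\g_5$, $[e_3,e_4]\in\g_7$ and $c$; in particular $c_{23}=c_{24}=c_{25}+c_{34}$ and $c_{35}=c_{34}$. The only constraint on these data is the Jacobi identity for $e_2,e_3,e_4$, namely
\[
c\,(2c_{23}+c_{34})=0.
\]
Condition \eqref{eq:gen} says that $c_{23}c_{25}c_{34}\ne0$, which holds on a dense subset of each of these two hyperplanes. Being filiform is open among nilpotent brackets, and the ideals $\g_l$ vary continuously. This gives the second assertion of Theorem~\ref{thm:fil}.

\subsection{Proof of Theorem~\ref{thm:fil}}

Assume \eqref{eq:gen}. We apply Proposition~\ref{prop:red} to the Abelian ideal $\g_6$, with $z=(e^6,e^7,e^8)$. Give $e^l$ weight $l$ for $l\leqslant5$, and give $z$ the weights $(w_1,w_2,w_3)=(6,7,8)$ if $c=0$, or $(6,7,9)$ if $c\ne0$. Then $d$ does not increase weight. After rescaling the coframe, its weight-preserving part is as follows. If $c=0$, then
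\begin{equation}\tag{I}\label{I}
\begin{gathered}
de^3=Ae^{12},\quad de^4=Be^{13},\quad de^5=e^{14}+Be^{23},\\
\rho^2_1=(1+A)e^1,\quad\rho^3_1=(1-A)e^2,\quad\rho^3_2=e^1,\\
F_0=(e^{15}+e^{24},\,e^{25}+e^{34},\,e^{35}),
\end{gathered}
\end{equation}
with $A=c_{34}/c_{25}\ne0$ and $B=1$. (Other values of $A,B$ will be used later.) If $c\ne0$, then
\begin{equation}\tag{II}\label{II}
\begin{gathered}
de^3=2e^{12},\quad de^4=e^{13},\quad de^5=e^{23}-3e^{14},\\
\rho^2_1=-e^1,\quad\rho^3_1=-e^3,\quad\rho^3_2=-2e^2,\\
F_0=(e^{15}+e^{24},\,e^{25}+e^{34},\,e^{45}).
\end{gathered}
\end{equation}
In both cases $de^1=de^2=0$ and the other entries of $\rho$ vanish. Indeed, the five coefficients of $F_0$, that of $e^{13}$ in $de^4$ and that of $e^{14}$ in $de^5$ are non-zero and can be rescaled independently. The Jacobi identity then determines the rest.

Multiply the terms of $d$ that lower weight by $m$ by $\ep^m$. This gives algebras $\g_\ep$, with data $F_\ep$ and $D_\ep$, such that $\g_\ep\cong\g$ for $\ep\ne0$. It suffices to treat one small $\ep\ne0$.

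For triples such as $s,b,F$, we say that a form of weight $m$ in the $i$th place has \emph{depth} $w_i-m$. For triples of $3$-forms or $4$-forms such as $b^\vee$ and $F\times b$, its depth is $w_j+w_k-m$. Depths add under $\times$, and the operators $D_\ep,D'_\ep$ differ from the depth-preserving $D_0,D_0'$ by terms that raise depth.

Let $\cC$ be the space of triples of $2$-forms $G$ of depth at least $3$ with $D_\ep G=0$. Its elements are
\[
G=(g_1e^{12},\ g_2e^{13}+g_3e^{12},\ g_4e^{14}+g_5e^{23}+g_6e^{13}+g_7e^{12}+g_8e^{15}+g_9e^{24}),
\]
subject to $g_8=g_9=0$ in case \eqref{I}, and to
\begin{equation}\label{eq:coc}
g_1-2g_2-g_8+g_9=0
\end{equation}
in case \eqref{II}. Thus $\cC$ is independent of $\ep$. Set $\cA_\ep=F_\ep+D_\ep(\q^*)^3+\cC$. Every element of $\cA_\ep$ is $D_\ep$-closed and equals $F_0$ plus terms of positive depth.

\begin{lemma}\label{lem:iso}
Replacing $F_\ep$ by any element of $\cA_\ep$ does not change the isomorphism class of $\g_\ep$.
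\end{lemma}

\begin{proof}
Substitute $e^5+\lambda e^2$ for $e^5$ in case \eqref{I}, and $z^3+\lambda z^1$ for $z^3$ in case \eqref{II}. This preserves $\q$ and $\rho$, and changes $F_\ep$ to $F_\ep+\lambda f$. Here $f\in\cC$ has leading term $(e^{12},0,-e^{23})$ or $(0,0,e^{15}+e^{24})$, respectively. It is enough to show that $\cC\subset\R f+D_\ep(\q^*)^3$, and this can be checked on leading terms.

In case \eqref{I}, $D_0$ maps $(e^3,0,0)$, $(0,e^4,0)$, $(0,0,e^5)$ to
\[
(Ae^{12},-(1+A)e^{13},(A-1)e^{23}),\quad(0,e^{13},-e^{14}),\quad(0,0,e^{14}+e^{23}).
\]
With the leading term of $f$, these span the depth $3$ part, the determinant being $\pm3A$. The images of $(0,e^3,0)$, $(0,0,e^4)$, $(0,0,e^3)$ span the rest.

In case \eqref{II}, the triples $(e^3,0,0)$, $(0,e^4,0)$, $(e^2,0,0)$, $(0,e^3,0)$ have images
\[
(2e^{12},e^{13},0),\quad(0,e^{13},2e^{24}),\quad(0,e^{12},-e^{23}),\quad(0,2e^{12},2e^{23}).
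\]
With the leading term of $f$ and $(0,0,de^l)$, $l=3,4,5$, these form a basis of $\cC$.
\end{proof}

Now let $b\in\cA_\ep$ be definite. The triples of $3$-forms of depth at most $2$ have the basis
\[
(e^5,0,0)\times F_0=(0,0,e^{345}),\qquad(0,e^5,0)\times F_0=(0,0,-e^{245}),
\]
together with $(e^4,0,0)\times F_0=(0,e^{345},-e^{245})$ in case \eqref{I}. Solving a triangular system, we can therefore write
\[
b^\vee=s\times b+\eta,
\]
where $\eta$ has depth at least $3$ and $s,\eta$ depend continuously on $b$. Put $F=b-D_\ep s+G$ with $G\in\cC$. Then $F\in\cA_\ep$, and by \eqref{eq:parts} the system \eqref{eq:red} becomes
\begin{equation}\label{eq:lin}
G\times b+D_\ep'\eta=0,\qquad(G,b^\vee)=(D_\ep s-b,b^\vee).
\end{equation}
The first equation takes place in the space $\cT$ of triples of $4$-forms of depth at least $3$. By Lemma~\ref{lem:iso}, it remains to choose $b$ so that the linear system \eqref{eq:lin} has a solution $G$.

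\subsubsection{The algebras of type \eqref{I}}\label{sec:I}
Here $\dim\cC=7$, $\dim\cT=6$ and
\begin{multline*}
G\times F_0=\bigl(g_4e^{1245}+(g_3+g_6)e^{1235}-g_7e^{1234},\\
(g_5-g_1)e^{1235}-g_6e^{1234},\ (g_1+g_2)e^{1234}\bigr).
\end{multline*}
This map is onto $\cT$. Hence so is $G\mapsto G\times b$, which has the same leading part.

Put $f^3=e^3+\frac12e^1$, $f^4=e^4-\frac B2e^2$ and $f^l=e^l$ for $l=1,2,5$. Define
\[
K=(f^{12},-f^{13},f^{23})\in\cC,\qquad b_\lambda=(f^{15}+f^{24},f^{25}+f^{34},f^{35}-f^{15})+\lambda K.
\]
Then $K\times b_\lambda=0$, and $b_\lambda\equiv F_0+\frac12D_0(0,e^5,0)$ modulo $\cC$, so $b_\lambda\in\cA_0$. Writing $b_\lambda=(X,Y,Z)$, we have
\begin{align*}
\tfrac12X^2&=f^{1245},&XY&=f^{1345}+2\lambda f^{1234},\\
\tfrac12Y^2&=f^{2345}+\lambda f^{1235},&YZ&=-f^{1345},\\
\tfrac12Z^2&=-\lambda f^{1235},&XZ&=-f^{2345}-f^{1245}+2\lambda f^{1235}.
\end{align*}
The relation is $X^2+Y^2+2XZ+3Z^2=0$, and the minor omitting $XZ$ is a non-zero constant times $\lambda^2$. So $b_\lambda$ is definite for $\lambda\ne0$, and $P(b_\lambda)$ is proportional to $\lambda^6$. Therefore $(K,b_1^\vee)=6$.

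As $K$ spans the kernel of $G\mapsto G\times b_1$, the $7\times7$ system \eqref{eq:lin} is non-singular for $b=b_1$. For small $\ep$, the space $\cA_\ep$ contains triples close to $b_1$. These are definite, and the system remains non-singular.

\subsubsection{The algebras of type \eqref{II}}
Here $\dim\cC=\dim\cT=8$, so there is one equation too many. We have
\begin{multline*}
G\times F_0=\bigl((g_2-g_8)e^{1345}+(g_3+g_4)e^{1245}+g_6e^{1235}-g_7e^{1234},\\
(g_8+g_9-g_1)e^{1245}+g_5e^{1235}-g_6e^{1234},\ (g_1+g_2)e^{1234}\bigr).
\end{multline*}
Let $L\subset\cT$ be the line spanned by $(e^{1235},0,0)$. Taking \eqref{eq:coc} into account, we see that $G\mapsto G\times F_0$ maps $\cC$ onto $\cT/L$. Again, the same follows for $G\mapsto G\times b$. Set
\begin{gather*}
s_0=(e^4,-e^5,0),\qquad H=D_0s_0=(e^{13},4e^{14}-e^{23},e^{34}-2e^{25}),\\
K=(0,e^{12},-e^{14})\in\cC,\qquad b=F_\ep+\lambda D_\ep s_0+\mu K\in\cA_\ep.
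\end{gather*}

First let $\ep=0$. The products $H\times F_0$, $K\times F_0$ and $H\times K$ vanish, so $H\times b=K\times b=0$. Writing $b=(X,Y,Z)$, we have
\begin{gather*}
\tfrac12X^2=e^{1245}-\lambda e^{1234},\qquad\tfrac12Y^2=e^{2345}-4\lambda e^{1245}+(\mu-4\lambda^2)e^{1234},\\
\tfrac12Z^2=-2\lambda^2e^{2345}-2\lambda\mu e^{1245},\\
YZ=-2\lambda e^{2345}+(2\mu+8\lambda^2)e^{1245}+2\lambda\mu e^{1234},\\
XY=e^{1345}-2\lambda e^{1235},\qquad XZ=2\lambda e^{1345}+2\lambda^2e^{1235}.
\end{gather*}
With $\Delta=3\mu^2-16\lambda^4$, it follows that, up to a non-zero constant,
\[
Q(b)=\lambda^3\begin{pmatrix}2\lambda\Delta&0&0\\0&6\lambda^2\mu+8\lambda^4&8\lambda^3\\0&8\lambda^3&3\mu-4\lambda^2\end{pmatrix}.
\]
The lower $2\times2$ block of this matrix has determinant $6\lambda^2\Delta$, so $P(b)$ is proportional to $\lambda^{12}\Delta^2$. Fix $\mu=4$. For $0<\lambda<3^{1/4}$, the triple $b$ is definite and $(K,b^\vee)=\partial_\mu\log|P|\ne0$. As $P$ vanishes at both ends of this interval, there is a compact subinterval $J$ at whose ends $(H,b^\vee)=\partial_\lambda\log|P|$ has opposite signs.

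Read the first equation of \eqref{eq:lin} modulo $L$. The resulting $8\times8$ system is non-singular for $\ep=0$ and $\lambda\in J$, because $K$ spans the kernel of $\cC\to\cT/L$. For small $\ep$ it therefore has a solution $G$ that depends continuously on $(\ep,\lambda)$. The remaining equation is the vanishing of
\[
h(\ep,\lambda)=(s_0,\,G\times b+D'_\ep\eta),
\]
since $s_0$ pairs non-trivially with $L$.

We compute $h(0,\lambda)$. Only terms of depth $5$ pair with $s_0$, and $(s_0,G\times F_0)=0$. Hence, by \eqref{eq:coc},
\[
(s_0,G\times b)=\lambda(s_0,G\times H)=\lambda(g_1-2g_2-g_8+g_9)e^{12345}=0.
\]
Also $(H,s\times b)=-(s,H\times b)=0$, so \eqref{eq:parts} gives $h(0,\lambda)=(H,\eta)=(H,b^\vee)$. For small $\ep$, the function $h(\ep,\cdot)$ thus changes sign on $J$, and at a zero we obtain a solution of \eqref{eq:lin}.

This proves Theorem~\ref{thm:fil}.\qed

\subsection{Proof of Corollary~\ref{cor}}

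For $A\ne0,-1$ and $B=1$, the graded algebra \eqref{I} is filiform and satisfies \eqref{eq:gen}. It is indecomposable, since its centre is a line. The number $A$ is an invariant, because
\[
[[x,y],v]\equiv A\,[y,[x,v]]\pmod{\g_8},\qquad x\in\g,\ y\in\g_2,\ v\in\g_4.
\]
For rational $A$ the group has a lattice \cite{Ma}, and the real minimal model of the quotient is $\Lambda\g^*$ \cite{No}. Distinct values of $A$ thus give distinct real homotopy types.

This covers step $7$, and steps $2$ and $3$ occur in \cite{CM}. The equations \eqref{I} define a Lie algebra for all $A,B$, and the argument of \S\ref{sec:I} with $\ep=0$ does not restrict these parameters. It produces a harmonic algebra with $F\in F_0+\cC$, after a change of $z$. This algebra is rational when $A,B$ are, as \eqref{eq:lin} is then a rational system.

For $(A,B)=(0,1)$ we have $\dim[\g,\g]\leqslant5$ and $(\ad e_1)^5e_3\ne0$, so the step is $6$. For $(0,0)$ we have $\dim[\g,\g]\leqslant4$ and $(\ad e_1)^4e_4\ne0$, so it is $5$. For $(-1,0)$ the weights $(1,1,2,1,2,3,3,4)$ define a filtration and $[e_2,(\ad e_1)^2e_4]\ne0$, so it is $4$.

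None of these structures is parallel, because an invariant metric on a non-Abelian nilpotent group is never Einstein \cite{Mi}.\qed

\begin{example}\label{ex:no}
The filiform algebra
\[
(0,0,e^{12},e^{13},e^{14},e^{15},e^{16}-e^{25}+e^{34},e^{17}-2e^{26}+e^{35})
\]
is not harmonic. For any $4$-form $\Phi$, the coefficients of $\Psi=d\Phi$ satisfy $\Psi_{23467}=2\Phi_{3478}$ and
\[
4\Psi_{12458}+\Psi_{12467}-2\Psi_{13457}+\Psi_{23456}-6\Psi_{12368}=-6\Phi_{2378}.
\]
If $\Phi$ is closed, then $\Phi(e_7,e_8,\cdot,\cdot)$ is a closed form on $\g/\g_7$, hence a combination of the $e^{1l}$, $e^{23}$ and $e^{25}-e^{34}$. The identities exclude the last two. So this form has rank at most $2$, and Lemma~\ref{lem:obs}(ii) applies.
\end{example}

\section{Two-step algebras}

A two-step nilpotent algebra is determined by the subspace $N=d\g^*$ of $\Lambda^2W^*$, where $W=\g/[\g,\g]$. It has no Abelian factor precisely when no non-zero vector annihilates $N$. If this holds, with $\dim N=3$ and $\dim W=5$, we call $N$ a \emph{net}. Nets are covered by the classification in \cite{BDG}. We only need the following bound, for which there is a short direct proof.

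\begin{lemma}\label{lem:nets}
There are at most $16$ nets up to $\mathrm{GL}(W)$.
\end{lemma}

\begin{proof}
Suppose first that $N$ contains a non-zero decomposable form $xx'$. Choose it so that the restriction of $N$ to $\ker x\cap\ker x'$ has the largest possible dimension $r$. We complete $x,x'$ to a suitable basis by $u,v_1,v_2$, and describe two further generators modulo $xx'$.

If $r=2$, their restrictions are $uv_1,uv_2$. By adding multiples of $x,x'$ to $u,v_1,v_2$, we bring the pair to the form $(u+xM+x'M')\w v$, with $M,M'\in\mathfrak{sl}(2,\R)$. The net depends only on the conjugacy class of $\Span{M,M'}$, giving $1+3+3$ possibilities.

If $r=1$, the generators can similarly be written as $v_1v_2+u\ell$, with $\ell\in\Span{x,x'}$, and one of
\[
xu,\qquad xv_1,\qquad xv_1+x'v_2,\qquad xv_1+x'u.
\]
In the middle two cases $\ell\neq0$, as $N$ is a net. Changing basis and adding a multiple of the second generator to the first, we can take $\ell$ in $\{0,x'\}$, $\{x,x'\}$, $\{x\}$, $\{0,x\}$, respectively. If $\ell=0$, the form $v_1v_2$ has $r=2$. So $5$ possibilities remain.

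If $r=0$, the two generators embed $\ker x\cap\ker x'$ as a hyperplane of $\R^2\otimes\Span{x,x'}$, whose annihilator has rank $1$ or $2$. Rank $1$ gives $\Span{xx',xv_1,xu+x'v_2}$, where $xv_1$ has $r=1$. So one possibility remains.

Next suppose that $N$ has a complex decomposable element $\zeta$, but no real one. Then $\zeta\w\bar\zeta$ is a volume form of a $4$-dimensional $U\subset W^*$. A third generator is $u\ell+\sigma$, with $u\notin U$, $0\ne\ell\in U$ and $\sigma\in\Lambda^2U$. The stabiliser $\SL(2,\mathbb C)$ of $\zeta$ is transitive on the choices of $\ell$. Only the class of $\sigma$ modulo $\ell\w U+\Span{\operatorname{Re}\zeta,\operatorname{Im}\zeta}$ matters, and this is a non-zero element of a line. We get one net.

Finally, suppose that there is no complex decomposable element. A degenerate quadratic relation would factor over $\mathbb C$ as $GG'=0$. Then $G$ and $G'$ would be independent forms on a common $4$-dimensional space, and their pencil would contain a decomposable element. Since every pencil of conics has a degenerate member, the relation is unique and non-degenerate. Lemma~\ref{lem:def}(i) leaves two nets. The total is $7+5+1+1+2$.
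\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $t_i,y_i$ be closed and $dz^i=F^i$. As in Proposition~\ref{prop:red}, the form \eqref{eq:model} is closed if and only if
\begin{equation}\label{eq:two}
F^j\beta^k=F^k\beta^j\quad(i=1,2,3),\qquad\sum F^i\gamma_i=0.
\end{equation}
One family of solutions is
\begin{equation}\label{eq:fam}
F^i=p_iy_i+m_iy_jy_k,\qquad p_i=\kappa_jt_j+\kappa_kt_k,\qquad\sum m_i=4\sum\kappa_i.
\end{equation}
Indeed, $F^j\beta^k=F^k\beta^j=\kappa_iTy_jy_k$ and $F^i\gamma_i=(m_i-2\kappa_j-2\kappa_k)Ty_1y_2y_3$. Substitution shows that
\begin{align*}
F_a&=(t_3y_2+t_2y_3,\ t_3y_1,\ t_2y_1),\\
F_b&=(-2y_1y_2+(t_3+y_1)y_3,\ -T+t_3y_1+y_2y_3,\ -t_3y_1),\\
F_c&=(t_2y_2+2y_1y_3,\ y_1t_2,\ -T)
\end{align*}
also solve \eqref{eq:two}. So does $F_d=F_c+(t_2y_1,0,t_2y_3+4y_1y_2)$, the second summand being of the form \eqref{eq:fam}.

\subsubsection{The sixteen nets}
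The equation $(\sum\xi_iF^i)^2=0$ defines a real subscheme $\Sigma$ of $\mathbb P(N)$, which is an invariant of $N$. For the family \eqref{eq:fam},
\[
\tfrac12\Bigl(\sum\xi_iF^i\Bigr)^2=\Bigl(\sum m_i\xi_i^2p_i\Bigr)y_1y_2y_3-\sum\xi_j\xi_k\,p_jp_ky_jy_k.
\]
If $\kappa$ is a non-zero multiple of $(1,1,1)$ or $(1,1,-2)$, the $p_i$ are pairwise independent. If it is a non-zero multiple of $(2,2,1)$ or of $\kappa_*=(\sqrt5-1,-\sqrt5-1,2)$, then $p_1$ and $p_2$ are proportional and each is independent of $p_3$; for $(2,2,1)$ we have $p_2=-p_1$. This gives Table~\ref{tab:nets}. In every row the coefficients of the square span at least two conics, so $N$ is not carried by a $4$-dimensional space and is a net.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
&$m$&$\Sigma$\\
\midrule
$\kappa\in\R(1,1,1)$&$(1,1,1)$, $(1,1,-1)$&empty\\
&$(1,1,0)$, $(2,-1,0)$&one point\\
&$(1,0,0)$&two real points\\
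\midrule
$\kappa\in\R(2,2,1)$&$(1,-1,1)$&two conjugate points\\
&$(1,0,1)$&a double point\\
&$(2,-1,0)$&one real and two conjugate points\\
&$(1,0,0)$&a point and a double point\\
&$(0,0,1)$&a line\\
\midrule
$\kappa=(1,1,-2)$&$0$&three real points\\
$\kappa=\kappa_*$&$0$&a line and a point\\
\midrule
$F_a$&&the line $(\xi_1^2,\xi_1\xi_2,\xi_1\xi_3)$\\
$F_b$&&the curvilinear point $(\xi_2^2,\xi_1\xi_2,2\xi_1^2+\xi_2\xi_3)$\\
$F_c$&&the line with embedded point $(\xi_1^2,\xi_1\xi_3)$\\
$F_d$&&the fat point $(\xi_1,\xi_3)^2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Sixteen solutions of \eqref{eq:two}. In the first two blocks, the scale of $\kappa$ is fixed by $\sum m_i=4\sum\kappa_i$.}
\label{tab:nets}
\end{table}

Three pairs share the same $\Sigma$. The two nets with $\Sigma$ empty have the relation $\sum(F^i)^2/m_i=0$, which is definite for just one of them.

When $\Sigma$ is one point, that point is $F^3$. For $G\in N$, view $G\w F^3$ as a vector and contract it with $G$. Up to scale, the vector is dual to $\xi_2y_1+\xi_1y_2$ in the basis $t_1,t_2,y_1,y_2,y_3$, and the contraction is
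\[
\xi_1\xi_2\,p_3+(m_1\xi_1^2-m_2\xi_2^2)\,y_3.
\]
The pencil of binary quadratics spanned by its components is an invariant. It contains a definite form exactly when $m_1m_2<0$.

When $\Sigma$ is a line, the forms on that line have a common kernel of dimension $2$. The whole net vanishes on this plane for $F_a$, but not for $m=(0,0,1)$.

The sixteen nets are thus inequivalent. By Lemma~\ref{lem:nets} there are no others, so every algebra in (i) is harmonic.

\subsubsection{The algebras of Table~\ref{tab:seven}}
Seven of these have a harmonic $\SO(4)$-structure by \cite[Section~3]{CM}. For $\n_{12}$, take $\kappa=0$ and $m=(1,1,-2)$ in \eqref{eq:fam}. The result is a product $\R^2\times N^6$, of the kind considered in \cite{Sa,Gi}. In particular, the unit $1$-form $e^7$ is closed and its metric dual is central. So $e_7\hook\Omega$ and the restriction of $\Omega$ are closed forms on $\ker e^7\cong\n_{12}$, and they define an $\SO(4)$-structure by \cite[Section~2]{CM}.

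\subsubsection{The remaining algebras}
Let $\g$ be two-step with $d\Omega=0$, and put $n=\dim[\g,\g]$; necessarily $n\leqslant4$. Choose a central subspace containing $[\g,\g]$, with basis $X_l$, and choose dual forms $z^l$. Write $F^l=dz^l$. As $d$ lowers the degree in the $z^l$ by exactly one, each homogeneous component of $\Omega$ is closed.

If $n=1$, then $F^1\w(X_1\hook\Omega)=0$, contrary to Lemma~\ref{lem:obs}(i).

If $n=2$, then $F^1\tau=F^2\tau=0$ for $\tau=\Omega(X_1,X_2,\cdot,\cdot)$. Hence $\tau$ is degenerate on the $6$-dimensional space $W$, and it has rank $4$ by Lemma~\ref{lem:obs}(ii). Contraction shows that its kernel annihilates $F^1$ and $F^2$. So $N$ is a pencil in $\Lambda^2\R^4$. There are four such pencils, distinguished by the wedge product, and they give $\n_2,\n_8,\n_9,\n_{10}$.

Suppose that $n\geqslant3$ and (i) fails. Then we may take the central subspace to be $4$-dimensional, so that $N\subset\Lambda^2\R^4$. The coefficient of $z^{1234}$ in $\Omega$ vanishes, since $z^{1234}$ is not closed. Write the next component as $\sum\theta^l\w(X_l\hook z^{1234})$. It is closed if and only if
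\[
\theta^l\w F^m=\theta^m\w F^l\qquad(1\leqslant l,m\leqslant4).
\]
Then $\theta^a\theta^lF^m$ is skew in $a,l$ and symmetric in $l,m$, so it vanishes. Choose the basis so that $\theta^1,\dots,\theta^r$ are independent and the other $\theta^l$ are zero. Lemma~\ref{lem:obs}(iii), applied to $X_1$ and $\Span{X_2,X_3,X_4}$, gives $r\geqslant2$.

If $r=4$, then $N=0$, which is absurd. If $r=3$, then $N\subset\Lambda^2\Span{\theta^1,\theta^2,\theta^3}$. If $r=2$, then $F^3$ and $F^4$ are multiples of $\theta^1\theta^2$, and $\theta^1\theta^2\w N=0$. In either case $n=3$ and the wedge product is degenerate on $N$. By the classification in dimension $7$ \cite{Go}, we have $\g=\R\oplus\n$, where $\n$ is one of $\n_3,\n_4,\n_5,\n_{12}$ or $(0,0,0,0,12,13,14)$.

In the last case, $\ad e_1$ acts on the Abelian ideal $\ker e^1$ with rank $3$, and $d\Omega=0$ says that it annihilates the restriction of $\Omega$. The stabiliser of this restriction is $\g_2^*\subset\mathfrak{so}(3,4)$, by \cite[Lemma~2.1]{CM}. Its elements have even rank, so this case does not occur.

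Finally, if a two-step algebra $\n$ has a harmonic $\SO(4)$-structure, then $\R\oplus\n$ is harmonic and has an Abelian factor. Hence $\n$ is in Table~\ref{tab:seven}, and Theorem~\ref{thm:two} is proved.\qed

\end{document}
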